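\documentclass{amsart}
\usepackage{amssymb,latexsym}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\def\R{\mathbb{R}}
\def\Q{\mathbb{Q}}
\def\Z{\mathbb{Z}}

\title{Almost Fixed Points for Fundamental Groups of Random Clique Complexes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
For edge probability between $n^{-{1\over 2}}$ and $n^{-{1\over 3}}$ the fundamental group of a random clique complex is hyperbolic and has property T with a uniform Kazhdan constant. Throughout this range its Kazhdan constant for actions on CAT(0) spaces is shown to tend to zero. The proof rests on a local to global theorem: a configuration which can be consistently realized by linear subspaces a bounded number of points at a time embeds, equivariantly and almost isometrically, in a CAT(0) complex of bounded dimension.
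\end{abstract}
\maketitle

\section{Introduction}
Let $K(n,p)$ be the random $2$-complex whose $1$-skeleton is the Erd\H{o}s-R\'{e}nyi graph on $n$ vertices with edge probability $p$ and whose $2$-faces are all the triangles of that graph. An event holds aas if its probability tends to one with $n$. A Hadamard space is a complete CAT(0) space. The universal cover of a complex $X$ is written $\tilde X$, and $d$ is the distance in its $1$-skeleton.

\begin{theorem}\label{main}
Fix $\epsilon,\eta>0$ and a positive integer $R$, and let $n^{\epsilon-{1\over 2}}\leq p_n\leq n^{-\epsilon-{1\over 3}}$. For $X=K(n,p_n)$ there are aas an isometric action of $\pi_1X$ on a piecewise Euclidean Hadamard complex $Y$ of dimension at most $4R$, and an equivariant map $\phi$ from the vertices of $\tilde X$ to $Y$, such that
\begin{enumerate}
\item[(a)] $d_Y(\phi u,\phi v)\leq\sqrt{d(u,v)}$ for all $u$ and $v$;
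\item[(b)] for each $k\leq R$, all but a fraction $\eta$ of the paths in $X$ with $k$ edges lift to paths whose ends satisfy $d_Y(\phi u,\phi v)\geq\sqrt k-\eta$.
\end{enumerate}
\end{theorem}

In this range $X$ aas has diameter two, so the set $S$ of classes of loops of length at most five at a base vertex generates $\pi_1X$. The Kazhdan constant for a class of spaces is the infimum of $\max_{s\in S}d(sy,y)/d(y,\hbox{Fix})$ over all isometric actions on spaces in the class and all points $y$ which are not fixed.

\begin{corollary}\label{cor}
In the same range the Kazhdan constant of $\pi_1K(n,p_n)$ for finite dimensional Hadamard complexes tends to zero in probability.
\end{corollary}

Babson \cite{Ba} showed that these groups are hyperbolic and nontrivial, and Kahle \cite{Ka} that they have property T. The latter uses the spectral gap of the vertex links and \.Zuk's criterion \cite{Zu}, which bounds the Kazhdan constant for Hilbert spaces below by an absolute constant. Wang \cite{Wa} and Izeki and Nayatani \cite{IN} extended the criterion to Hadamard spaces with mild singularities. Versions for other random groups, using random walks of a bounded number of steps, are in \cite{Gr,IKN,NS}, and \cite{Op} treats Banach spaces. One would like to remove the restriction on the singularities. Corollary \ref{cor} shows that no theorem giving a uniform bound can do so, anywhere in Babson's range.

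The closest negative results I know are those of Kondo \cite{Ko} and of Mendel and Naor \cite{MN}. They use cones over graphs which have large girth, or nearly so. Here a typical edge of a link lies in many $4$-cycles once $p_n\gg n^{-{2\over5}}$, and the whole universal cover has to be mapped. The following replaces those cones.

A \emph{term} over a set $V$ is an expression built from variables $v\in V$ and constants $0$ and $1$ using $\vee$ and $\wedge$. An \emph{$(N,K)$-arrangement} on $V$ is an integer function $r$ on the terms with at most $K$ distinct variables which is locally linear in the following sense. For each $A\subseteq V$ with $|A|\leq K$ there are a field $\Bbbk$ and subspaces $W_v\subseteq\Bbbk^N$ for $v\in A$ such that, for each term in $A$, $r$ is the dimension of the subspace obtained by reading $\vee$ as sum and $\wedge$ as intersection. Such subspaces are a \emph{realization} of $A$.

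\begin{theorem}\label{local}
For every $N$ and $\eta>0$ there is $K$ with the following property. Given an $(N,K)$-arrangement $r$ on any set $V$, there are a piecewise Euclidean Hadamard complex $Y$ of dimension at most $N$ and a map $\phi:V\rightarrow Y$ with
$$\Delta(u,v)-\eta\leq d_Y(\phi u,\phi v)\leq\Delta(u,v),\qquad \Delta(u,v)=\sqrt{r(u\vee v)-r(u\wedge v)}.$$
The group of permutations of $V$ preserving $r$ acts isometrically on $Y$, and $\phi$ is equivariant.
\end{theorem}

The point is that $K$ does not depend on $V$ and no global realization is assumed. The proof subtracts from the metric of a building the square of the differential of a convex function which charges for the complexity of a subspace. All complicated subspaces then drop out.

Note that the actions constructed here have bounded orbits. I have not been able to decide whether one of these groups acts on a Hadamard space with no fixed point at all. That stronger question is discussed in the last section.

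\section{Definitions}
Fix $N$ and $\eta\leq1$, a transcendental number $0<\theta\leq\eta/N^3$ and an integer $D\geq\sqrt N/\theta$. Every computation in this section and the next involves a number of variables bounded in terms of $N$, $\theta$ and $D$. Take $K$ to exceed these bounds, so that each computation takes place in a single realization. Write $U\leq U'$ if $r(U\wedge U')=r(U)$, and identify terms with $U\leq U'\leq U$.

\begin{definition}
Let $\mathcal D_0=V\cup\{0,1\}$ and let $\mathcal D_{j+1}$ consist of the terms $A\vee A'$ and $A\wedge A'$ with $A,A'\in\mathcal D_j$. A term is simple if it equals one in $\mathcal D_D$. Put
$$e_j(U)=r(U)-\max\{r(A):A\in\mathcal D_j,\ A\leq U\},$$
$$c(U)=\sum_{j=0}^{D-1}e_j(U)+N\,r(U)\,(N-r(U)).$$
\end{definition}

The maximum is over terms in all of $V$, so $c$ does not depend on a realization. It plays the part of the height of a subspace, for which the inequality below is due to Schmidt \cite{Sc}.

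\begin{lemma}\label{sub}
$c(U\vee U')+c(U\wedge U')\leq c(U)+c(U')$. Also $c\geq0$, $c(0)=c(1)=0$, $c(v)\leq N^3/4$ for $v\in V$, and $c(U)\geq D$ if $U$ is not simple.
\end{lemma}
\begin{proof}
Only the first claim is not immediate, and it is trivial if $U$ and $U'$ are comparable. Let $A\leq U$ and $A'\leq U'$ attain the maxima defining $e_j$. Then $A\vee A'$ and $A\wedge A'$ lie in $\mathcal D_{j+1}$, so by the dimension formula
$$e_{j+1}(U\vee U')+e_{j+1}(U\wedge U')\leq e_j(U)+e_j(U').$$
Sum over $j<D$ and use $0\leq e_j\leq N$. This shows that the first summand of $c$ violates the claimed inequality by at most $2N$. If $a$ and $b$ are the codimensions of $U\wedge U'$ in $U$ and $U'$, the second summand satisfies it with $2Nab\geq2N$ to spare.
\end{proof}

\begin{definition}
A point is a formal sum $x=t_0[1]+\sum_{i\geq1}t_i[U_i]$, where $t_0\in\R$, the other $t_i$ are positive, and the steps $U_i$ form a chain strictly between $0$ and $1$. Put $[0]=0$. The points with given steps form an open cell. A point is simple if its steps are. Set
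$$\ell(x)=\theta\sum_it_ic(U_i).$$
\end{definition}

In a realization a point is a real filtration of $\Bbbk^N$. These filtrations form a Hadamard space $\mathcal B$, the product of a line with the cone over the spherical building of $GL_N(\Bbbk)$ (see \cite[II.10]{BH}). Any two filtrations are split by a common basis. The filtrations split by that basis form a flat $\R^N$ in which $[U]$ is the indicator vector of the basis elements in $U$. Thus the distance $|xz|$ is given by $\langle[U],[U']\rangle=r(U\wedge U')$ and is independent of the realization.

The steps which occur along the segment from $x$ to $z$ lie in the lattice generated by the steps of $x$ and $z$, which is a lattice of subsets of the basis. There $\ell$ is the Lov\'asz extension of a submodular function. So \emph{$\ell$ is convex along segments}, by \cite{Lo} (compare \cite{Hi}).

Deleting a step $U_i$ which is not simple moves a point by at most $t_i\sqrt N$ and lowers $\ell$ by at least $t_i\theta D\geq t_i\sqrt N$. Hence
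\begin{equation}\label{simplify}
\hbox{for every $z$ there is a simple $z'$ with }\ \ell(z')+|z'z|\leq\ell(z).
\end{equation}

\begin{definition}
$Y$ is the set of simple points $x$ with $\ell(x)\leq\ell(z)+|xz|$ for every simple $z$.
\end{definition}

\begin{lemma}\label{stable}
\begin{enumerate}
\item[(a)] If $x\in Y$ and $z\neq x$ is any point then $\ell(x)<\ell(z)+|xz|$.
\item[(b)] $Y$ is a union of closed cells, on each of which the form $|dx|^2-d\ell^2$ is positive definite.
\item[(c)] $[v]\in Y$ for each $v\in V$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) The weak inequality follows from (\ref{simplify}). If equality holds then by convexity it holds along the segment from $x$ to $z$, which begins in some closed cell containing $x$. The maximum of $-d\ell$ on unit vectors in the tangent cone of that cell at $x$ is then exactly $1$. This maximum is the norm of the restriction of $d\ell$ to the span of a face of the cone. Since $r$ and $c$ are integers, that norm is $\theta\sqrt q$ with $q\in\Q$. This contradicts the choice of $\theta$.

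(b) Let $x'$ be in the same open cell as $x\in Y$ and let $z$ be simple. In a flat containing $x'$ and $z$ put $\xi=z-x'$. For small $s>0$ the coordinates of $x+s\xi$ and $x'+s\xi$ are ordered in the same way. So these two points, $x$ and $x'$ lie in one closed cell, and
$$\ell(x'+s\xi)-\ell(x')=\ell(x+s\xi)-\ell(x)\geq-s|\xi|.$$
Convexity gives $x'\in Y$. The defining inequality passes to the closure of the cell, and definiteness follows from (a).

(c) Here $\ell([v])\leq{1\over4}$, so it suffices to consider $z$ at distance $s<{1\over2}$ from $[v]$, with $v$ different from $0$ and $1$. In a common flat one sees that $v$ is a step of $z$ with coefficient at least $1-2s$. So $\ell(z)\geq(1-2s)\ell([v])\geq\ell([v])-s$.
\end{proof}

Give each cell of $Y$ the Euclidean metric $|dx|^2-d\ell^2$, and let $d_Y$ be the resulting length metric. Then $Y$ is the product of the line $\R[1]$ with the cone over a piecewise spherical simplicial complex. Its dimension is at most $N$, and its shapes belong to a finite list depending only on $N$, $\theta$ and $D$. In particular it is a complete geodesic space \cite[I.7]{BH}.

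\begin{lemma}\label{chord}
For $x,y\in Y$ there is the bound $d_Y(x,y)^2\leq|xy|^2-(\ell(x)-\ell(y))^2$.
\end{lemma}
\begin{proof}
For any point $x$ let $E(x)$ be the infimum of $\ell(z)+|xz|$ over simple $z$. By (\ref{simplify}) no other $z$ does better. On a simple closed cell this function of $z$ is proper. It depends only on the values of $r$ and $c$ on the steps of the cell and on the values of $r$ on their meets with the steps of $x$. There are finitely many such types, so the infimum is attained. By the triangle inequality every simple minimizer lies in $Y$.

Let $z$ and $z'$ be simple minimizers for $x$ and $x'$. Put $a=|xz|$, $a'=|x'z'|$ and $\lambda=\ell(z')-\ell(z)$. Let $z_s$, $0\leq s\leq1$, run from $z$ to $z'$. Minimality and convexity give $|xz_s|\geq a-s\lambda$, and so
$$a^2-2as\lambda\leq|xz_s|^2\leq(1-s)a^2+s|xz'|^2-s(1-s)|zz'|^2.$$
Letting $s\rightarrow0$, and then exchanging the roles of $x$ and $x'$, gives
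$$|xz'|^2\geq a^2+|zz'|^2-2a\lambda,\qquad|x'z|^2\geq a'^2+|zz'|^2+2a'\lambda.$$
Reshetnyak's quadrilateral inequality in $\mathcal B$ (see \cite{St}) says
$$|xz'|^2+|x'z|^2\leq|xx'|^2+|zz'|^2+2aa'.$$
Since $E(x')-E(x)=\lambda+a'-a$, these three inequalities combine to
\begin{equation}\label{contract}
|zz'|^2-(\ell(z)-\ell(z'))^2\leq|xx'|^2-(E(x)-E(x'))^2.
\end{equation}
Taking $x'=x$ and using Lemma \ref{stable}(a) shows that the simple minimizer $J(x)$ is unique. On $Y$ one has $J(x)=x$ and $E=\ell$.

Now let $x_t$, $0\leq t\leq1$, be the segment from $x$ to $y$. Only finitely many steps occur along it, so simple cells have finitely many types relative to the whole segment. By uniqueness all the $J(x_t)$ lie in finitely many closed cells $\kappa$ of $Y$. Each set $I_\kappa=\{t:J(x_t)\in\kappa\}$ is closed, being the set on which two continuous functions agree, and these sets cover $[0,1]$.

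Start with $t_0=0$ and let $t_{i+1}$ be the largest element of any $I_\kappa$ containing $t_i$. This gives a finite sequence $t_0<\cdots<t_m=1$ in which consecutive points $J(x_{t_i})$ share a cell. By (\ref{contract}),
$$d_Y(x,y)\leq\sum_i\sqrt{|x_{t_i}x_{t_{i+1}}|^2-(E(x_{t_i})-E(x_{t_{i+1}}))^2}\leq\sqrt{|xy|^2-(\ell(x)-\ell(y))^2}.$$
The last step is the reverse triangle inequality in the Minkowski plane.
\end{proof}

\section{curvature}
A smooth convex spacelike hypersurface in Minkowski space is nonpositively curved, by the Gauss equation. This section proves the polyhedral form of that fact which is needed for $Y$. It is in the spirit of Moussong's lemma \cite{Mo} and of the work of Rivin and Hodgson \cite{RH}.

\begin{lemma}\label{bend}
Let a local geodesic of $Y$ pass through $o$. Realize the cells it meets near $o$ in $\mathcal B$, and let $\beta$ be convex and $1$-Lipschitz on a ball of $\mathcal B$ about $o$. Then $\ell+\beta$ is convex along the geodesic near $o$.
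\end{lemma}
\begin{proof}
This is clear on each straight piece. It remains to compare $o$ with the two points $x_\pm$ at a small distance $s$ from it along the geodesic. Put $\lambda_\pm=\ell(x_\pm)-\ell(o)$ and $\mu={1\over2}(\lambda_++\lambda_-)$. Then $|ox_\pm|^2=s^2+\lambda_\pm^2$, and Lemma \ref{chord} gives $|x_+x_-|^2\geq4s^2+(\lambda_+-\lambda_-)^2$. The midpoint $m$ of $x_+$ and $x_-$ in $\mathcal B$ therefore has
$$|om|^2\leq{\textstyle{1\over2}}|ox_+|^2+{\textstyle{1\over2}}|ox_-|^2-{\textstyle{1\over4}}|x_+x_-|^2\leq\mu^2.$$
Also $\ell(m)\leq\ell(o)+\mu$, so $\mu<0$ would contradict Lemma \ref{stable}(a). Thus $|om|\leq\mu$ and
$$\beta(o)\leq\beta(m)+\mu\leq{\textstyle{1\over2}}(\beta(x_+)+\beta(x_-))+\mu.$$
This is the midpoint inequality for $\ell+\beta$.
\end{proof}

\begin{lemma}\label{desitter}
If $z$ is Lipschitz, has period $\Theta<2\pi$ and satisfies $\ddot z+z\geq0$ as a distribution then
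$$\Phi(z)=\int_0^\Theta{\sqrt{1+z^2+\dot z^2}\over1+z^2}\,dt<2\pi.$$
\end{lemma}
\begin{proof}
Suppose not. The mean of $z$ is nonnegative, hence so is its maximum, and at a maximum both one sided derivatives vanish. Inserting a short constant piece there makes $\Phi>2\pi$ while keeping the hypotheses. After mollifying and adding a small constant, $z$ is smooth with $\ddot z+z>0$. Since $\Phi(0)=\Theta<2\pi$, some positive multiple of $z$ has $\Phi=2\pi$. Replace $z$ by this multiple.

Let $\dot\psi$ be the integrand of $\Phi$. Then $\Gamma=(\sqrt{1+z^2}\,e^{i\psi},z)$ is a closed unit speed curve in the de Sitter plane $\langle\Gamma,\Gamma\rangle=1$ of $\R^{2,1}$. The vector $\ddot\Gamma+\Gamma$ is orthogonal to $\Gamma$ and $\dot\Gamma$ and has positive last coordinate. So it is $k\nu$, with $k>0$ and $\nu$ in the hyperbolic plane, and differentiating the orthogonality relations gives $\dot\nu=k\dot\Gamma$.

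Thus $\nu$ is a closed curve with geodesic curvature $1/k$ and total curvature $\Theta$. In the Klein model its tangent line is $\Gamma^\perp$, whose normal direction $\psi$ turns monotonically through $2\pi$. So $\nu$ is a simple convex curve, and the Gauss-Bonnet theorem gives $\Theta=2\pi+\hbox{area}$. This is a contradiction.
\end{proof}

\begin{lemma}\label{cat}
$Y$ is CAT(0).
\end{lemma}
\begin{proof}
By \cite[II.3.14, II.5.2 and II.5.4]{BH} and induction on dimension, it suffices to show that no link of a cell contains an isometrically embedded circle of length $\Theta<2\pi$. Suppose the link of a cell with interior point $x$ contains one. By \cite[I.7.28]{BH} the circle passes through a number of cells bounded in terms of the list of shapes. So all these cells lie in one realization.

Let $C$ be the tangent cone of $\mathcal B$ at $x$, which is isometric to $\mathcal B$ near $x$. The circle gives a curve $\gamma(t)\in C$ and a function $y(t)=d\ell(\gamma(t))$, both of period $\Theta$, with
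$$|\gamma|^2-y^2=1,\qquad|\dot\gamma|^2-\dot y^2=1.$$
Straight lines in the cone over the circle which miss the apex are local geodesics of $Y$. A homogeneous function is convex along them exactly when its restriction $f$ to the circle has $\ddot f+f\geq0$. For a unit vector $\xi\in C$ the Busemann function $-\langle\xi,\cdot\rangle$ is convex and $1$-Lipschitz. So Lemma \ref{bend} gives
\begin{equation}\label{subsine}
\ddot f+f\geq0\quad\hbox{for }f=y-\tau\langle\xi,\gamma\rangle\hbox{ and }0\leq\tau\leq1.
\end{equation}

Let $\xi_0$ be the barycenter of $\gamma$. If $\xi_0\neq0$, put $\xi=\xi_0/|\xi_0|$ and $b=\langle\xi,\gamma\rangle$. The tangent cone of $C$ at $\xi_0$ splits as $\R\times C'$, and the logarithm map at $\xi_0$ sends $\gamma$ to a curve $(b-|\xi_0|,\gamma')$. This map is $1$-Lipschitz, so
$$b^2+|\gamma'|^2=|\gamma|^2,\qquad\dot b^2+|\dot\gamma'|^2\leq|\dot\gamma|^2.$$
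The first variation at the barycenter shows that $b$ has mean $\bar b=|\xi_0|$ and that $\int\langle\gamma',\zeta\rangle\leq0$ for all $\zeta\in C'$. If $\xi_0=0$ the same statements hold with $b=0$, $C'=C$ and $\gamma'=\gamma$.

Integrating (\ref{subsine}) shows that the mean $\bar y$ of $y$ is at least $\bar b$. If $\bar y>\bar b$, put $\tau=\bar b/\bar y$ and
$$z={y-\tau b\over\sqrt{1-\tau^2}},\qquad b'={b-\tau y\over\sqrt{1-\tau^2}}.$$
If $\bar y=\bar b$ then $f=y-b$ solves $\ddot f+f=0$ with period less than $2\pi$, so $y=b$. In that case put $z=b'=0$.

In both cases $\ddot z+z\geq0$ and $b'$ has mean zero. The curve $g=(b',\gamma')$ in the cone $\R\times C'$ satisfies
$$|g|^2=1+z^2,\qquad|\dot g|^2\leq1+\dot z^2,\qquad\int\langle g,\zeta\rangle\leq0\ \hbox{ for all }\zeta.$$
By the first two relations the closed curve $g/|g|$ has length at most $\Phi(z)$, which is less than $2\pi$ by Lemma \ref{desitter}. A closed curve of length less than $2\pi$ in a CAT(1) space lies in an open ball of radius $\pi/2$ (the hemisphere lemma, see \cite{AKP}). Taking $\zeta$ to be the center of that ball contradicts the third relation.
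\end{proof}

\smallskip\noindent{\it Proof of Theorem \ref{local}:}
Set $\phi v=[v]$. The construction depends only on $r$, so it is equivariant. Since $|[u][v]|=\Delta(u,v)$, Lemma \ref{chord} gives the upper bound.

Along the geodesic of $Y$ from $[u]$ to $[v]$ the function $\ell$ is nonnegative, and it is convex by Lemma \ref{bend}. Its total variation is therefore at most $\ell([u])+\ell([v])\leq\eta$. On each straight piece $|dx|$ is at most the length element of $Y$ plus $|d\ell|$. Summing over the pieces gives $\Delta(u,v)\leq d_Y([u],[v])+\eta$.
\hfill$\square$\medskip

\section{fundamental groups}
It remains to put an arrangement on the vertices of $\tilde X$. Write $f^iZ$ for the number of $i$-faces of $Z$, and as in \cite{BHK,Ba} put
$$LZ=2f^1Z-3f^2Z=3f^0Z-f^1Z-3\chi Z.$$
Two results of Babson are used; see also Costa, Farber and Horak \cite{CFH}.
\begin{enumerate}
\item[(B1)] \cite[Theorem 1.2]{Ba} A finite connected $2$-complex in which every subcomplex has $3f^0>f^1$ is homotopy equivalent to a wedge of circles, $2$-spheres and real projective planes.
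\item[(B2)] \cite[Lemma 3.10]{Ba} For $a>{1\over3}$ there are $m$ and $\rho$ such that, in any $2$-complex whose subcomplexes on at most $m$ vertices have $f^0\geq af^1$, a contractible loop of length $k$ bounds a disk of at most $\rho k$ triangles.
\end{enumerate}
Put $N=4R$, take $K$ from Theorem \ref{local} and let $a={1\over3}+{\epsilon\over2}$. Call a subcomplex \emph{small} if it has at most $m$ vertices. The constant $m$ depends only on $\epsilon$, $\eta$ and $R$, and is chosen last so that it covers (B2) and every subcomplex of bounded size below. By a first moment count, aas every small subcomplex of $X$ has $f^0\geq af^1$. Assume that this holds.

Delete triangles from $X$ for as long as this can be done without changing the fundamental group. The $1$-skeleton of $\tilde X$ and the action on it are unchanged, so the result will still be called $X$. Both (B1) and (B2) apply to it.

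\begin{lemma}\label{chi}
Every small connected $Z\subseteq X$ has $\chi Z\leq1$, and hence $LZ\geq\epsilon f^1Z-3$.
\end{lemma}
\begin{proof}
(Compare the proof of \cite[Theorem 4.1]{BHK}.) If $\chi Z>1$ then by (B1) some map $S^2\rightarrow Z$ has odd degree over some triangle $\sigma$. Let $Z'$ be $Z$ with $\sigma$ removed. The kernel of $H_1Z'\rightarrow H_1Z$ is generated by $\partial\sigma$, which has odd order. By (B1) it is therefore trivial.

So $\pi_1Z'$ and $\pi_1Z$ are free products of copies of $\Z$ and $\Z/2$ with the same abelianization. They are thus isomorphic, and they are Hopfian, so the surjection $\pi_1Z'\rightarrow\pi_1Z$ is injective. Then $\sigma$ could have been deleted from $X$.
\end{proof}

Call a small connected subcomplex $Z$ \emph{dead} if $LZ\leq LZ_0$ for every $Z_0\subseteq Z$, including the empty one. By Lemma \ref{chi} it has at most $3/\epsilon$ edges. Since $L(Z\cup Z')+L(Z\cap Z')=LZ+LZ'$, adding a dead subcomplex to any subcomplex does not increase $L$. In particular a union of two dead subcomplexes which meet is dead, so the maximal ones are disjoint.

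Edges and triangles lying in no dead subcomplex are \emph{live}, and so are their lifts. For $Z\subseteq X$ let $B_Z$ be the union of the maximal dead subcomplexes meeting $Z$, and put $Z^+=Z\cup B_Z$. For a set $S$ of live triangles let $E(S)$ be the set of their live edges. Set $\beta=1-\epsilon/16$.

\begin{lemma}\label{hall}
A set $S$ of boundedly many live triangles, in $X$ or in $\tilde X$, has $3|S|\leq(2-{\epsilon\over4})|E(S)|$. In particular a live triangle has two or three live edges.
\end{lemma}
\begin{proof}
First let $S$ generate $Z\subseteq X$. One may assume that $Z^+$ is connected. Choose $Z_1$ between $B_Z$ and $Z^+$ minimizing $L$. It minimizes $L$ among all subcomplexes of $Z^+$, so its components are dead and $Z_1=B_Z$. Hence the integer
$$2|E(S)|-3|S|=LZ^+-LB_Z$$
is at least $1$. It is also at least $LZ^+\geq\epsilon|E(S)|-3$. Adding three times the first bound to the second gives the claim.

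For $S$ in $\tilde X$ use the layers of \cite{BHK}. Let $S_j$ be the set of triangles of $X$ with at least $j$ lifts in $S$. Each edge in $E(S_j)$ has at least $j$ lifts in $E(S)$. So $|S|=\sum|S_j|$ and $|E(S)|\geq\sum|E(S_j)|$, and the claim follows from the first case.
\end{proof}

\begin{definition}
A finite set $H$ of live edges of $\tilde X$ has width at most $w$ if every ball of radius $k\geq1$ contains at most $wk$ of them. Let $T(H)$ be the set of live triangles whose live edges all lie in $H$, and put $\delta(H)=2|H|-3|T(H)|$.
\end{definition}

The live edges of a geodesic have width at most $2$. By (B2) and \cite[III.H.2.9]{BH}, geodesic triangles in $\tilde X$ are thin with a constant depending only on $\rho$. Such a triangle is cut by short rungs into loops of bounded length, boundedly many for each edge of its sides, and each loop is filled using (B2). So the triangle bounds a $2$-chain whose live edges, together with those of its sides, have width at most some $w_1=w_1(\rho)$. Fix
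$$C=(1-\beta)^{-2},\qquad w=(4C+w_1)K+(6\rho+1)R.$$
Call $H$ \emph{thin} if it has width at most $w$. Call a thin $H$ \emph{closed} if $\delta(H')\geq\delta(H)$ for every thin $H'\supseteq H$. This follows the closures of Shelah and Spencer \cite{SS}.

\begin{lemma}\label{closure}
Every thin $H$ has $3|T(H)|\leq2\beta|H|$. If $H$ has width at most $w_0\leq w$ then it lies in a closed set $\bar H$ of width at most $Cw_0$ with $|\bar H|\leq|H|/(1-\beta)$.
\end{lemma}
\begin{proof}
Let $H_k$ be the part of $H$ in the ball of radius $k$ about a vertex of $H$. Since $1\leq|H_k|\leq wk$, there is a bounded $k$ with $|H_{k+1}|\leq(1+\epsilon/16)|H_k|$. Every triangle of $T(H)$ with an edge in $H_k$ lies in $T(H_{k+1})$. By Lemma \ref{hall} there are at most ${2\over3}\beta|H_k|$ such triangles. Remove $H_k$ and induct to get the first claim.

Choose a thin $\bar H\supseteq H$ minimizing $\delta$. It is closed, and
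$$2(1-\beta)|\bar H|\leq\delta(\bar H)\leq2|H|.$$
Let $g(k)$ count the edges of $\bar H$ in the ball of radius $k$ about a given vertex. Removing those of them which are not in $H$ does not lower $\delta$. With the first claim this gives $g(k)\leq w_0k+\beta g(k+1)$. Since $g$ is bounded, iterating gives $g(k)\leq w_0\sum_{i\geq0}\beta^i(k+i)\leq Cw_0k$.
\end{proof}

The arrangement is made from matrices of rank two on the edges which sum to zero around each triangle, and whose column spaces overlap by half along the edges of links. Triangles of this kind appear in the Grassmannian complexes of Golowich \cite{Go}.

Orient the edges and triangles of $X$ and lift the orientations. For a live triangle $\sigma$ of $\tilde X$ with $r_\sigma$ live edges, take an $r_\sigma\times2r_\sigma$ matrix of new indeterminates. Let $\Bbbk$ be the field generated over $\Q$ by all of these. The kernel of the matrix is a subspace $\Lambda_\sigma$ of $\bigoplus_e\Bbbk^2$, with one summand for each live edge of $\sigma$. Let $\Lambda'_\sigma$ be its orthogonal complement for the pairing $\sum_e\pm\langle a_e,b_e\rangle$, where the signs are those of $\partial\sigma$. The subspaces $\Lambda'_\sigma$ are again generic of dimension $r_\sigma$. Put
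$$\mathcal Z(H)=\{a\in(\Bbbk^2)^H:a|_\sigma\in\Lambda_\sigma\hbox{ for all }\sigma\in T(H)\},$$
and define $\mathcal Z'(H)$ in the same way from the $\Lambda'_\sigma$.

\begin{lemma}\label{onto}
If $H$ is closed and $H'\supseteq H$ is thin then the restrictions $\mathcal Z(H')\rightarrow\mathcal Z(H)$ and $\mathcal Z'(H')\rightarrow\mathcal Z'(H)$ are onto.
\end{lemma}
\begin{proof}
For $S\subseteq T(H')\setminus T(H)$, comparing $H$ with $H\cup E(S)$ gives
$$\sum_{\sigma\in S}r_\sigma\leq3|S|\leq2|E(S)\setminus H|.$$
By Hall's theorem the new equations can be matched to distinct new coordinates occurring in them. Their coefficients are generic, so they have full rank in the new coordinates.
\end{proof}

Put $M=2R$. For a thin $H$ take the generic point of $\mathcal Z(H)^M\times\mathcal Z'(H)^M$. It assigns two $M\times2$ matrices $a_e$ and $b_e$ to each $e\in H$. Set $P_e=a_eb_e^T$ for these edges and $P_e=0$ for edges which are not live, and reverse the sign when an edge is reversed. By the choice of $\Lambda'_\sigma$, the $P_e$ sum to zero around every triangle whose live edges lie in $H$.

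Given a set $A$ of at most $K$ vertices, choose $v_0\in A$ and a geodesic from $v_0$ to each $v\in A$. Choose a closed set $H$ of width at most $2CK$ containing the live edges of these geodesics. Let $P_v$ be the sum of the $P_e$ along the geodesic to $v$, and let $W_v$ be the graph of $P_v$. This is a subspace of a space of dimension $2M=N$.

\begin{lemma}\label{arr}
The dimensions of terms in the $W_v$ define an $(N,K)$-arrangement on the vertices of $\tilde X$ which is invariant under $\pi_1X$. It has
$$\Delta(u,v)^2=2\,\hbox{\rm rank}(P_u-P_v)\leq4d(u,v).$$
\end{lemma}
\begin{proof}
Take two sets $A$ and $A'$ with choices $v_0,H$ and $v_0',H'$. Let $H''$ consist of $H$, $H'$ and the live edges of the sides and fillings of the geodesic triangles $v_0v_0'v$ for $v\in A\cap A'$. This set is thin. By Lemma \ref{onto} the generic point for $H''$ restricts to generic points for $H$ and for $H'$, and extending the field changes no dimension.

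Over $H''$ the difference $P_v-P_v'$ is the same matrix for all $v\in A\cap A'$. So the two families of graphs differ by a linear automorphism, and $r$ is well defined. Deck transformations merely permute the indeterminates, so $r$ is invariant. The formula for $\Delta$ holds for the graphs of any two matrices, and the inequality follows by taking $v_0=u$.
\end{proof}

\begin{lemma}\label{paths}
For each $k\leq R$, aas all but a fraction $o(1)$ of the paths in $X$ with $k$ edges lift to paths whose ends have $\Delta(u,v)^2=4k$.
\end{lemma}
\begin{proof}
Call a path $\gamma$ good if its edges are live and
\begin{equation}\label{good}
3|S|\leq2|E(S)\setminus\gamma|
\end{equation}
for every set $S$ of at most $CR^2$ live triangles of $X$.

Suppose $\gamma$ is good and let $\tilde\gamma$ be a lift. For $S$ in $\tilde X$ the layers of Lemma \ref{hall} satisfy
$$|E(S)\setminus\tilde\gamma|\geq|E(S_1)\setminus\gamma|+\sum_{j\geq2}|E(S_j)|,$$
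so (\ref{good}) also holds for $\tilde\gamma$. The closed set containing $\tilde\gamma$ given by Lemma \ref{closure} has at most $R/(1-\beta)$ edges, and so spans at most $CR^2$ triangles. It follows that $T(\tilde\gamma)$ is empty and that $\tilde\gamma$ is itself closed.

Now compute $P_u-P_v$ in a thin set containing $\tilde\gamma$, the closed set chosen for $\{u,v\}$, and a filling of the loop formed by $\tilde\gamma$ and the chosen geodesic. Up to sign it is the sum of the $P_e$ along $\tilde\gamma$. By Lemma \ref{onto} the entries of the $a_e$ and $b_e$ along $\tilde\gamma$ are algebraically independent. Since $2k\leq M$, the sum has rank $2k$.

Suppose instead that $\gamma$ is not good. If $\gamma$ has an edge which is not live then $L\gamma^+<2k$. Otherwise let $Z$ be generated by $\gamma$ and a set $S$ violating (\ref{good}), so that $LZ^+<LB_Z+2k$. By Lemma \ref{hall} the components of $Z^+$ not containing $\gamma$ contribute nonnegatively to $LZ^+-LB_Z$. In either case $\gamma$ lies in a small connected subcomplex with $L<2k$. By Lemma \ref{chi} this subcomplex has $3f^0-f^1\leq2k+2$.

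There are boundedly many types of such graphs with a marked path. Since $p_n\leq n^{-1/3}$ and $f^1\geq k$, the expected number of copies of each is at most
$$n^{f^0}p_n^{f^1}\leq n^{k+1}p_n^k\cdot n^{(3f^0-f^1-2k-3)/3}\leq n^{k+1}p_n^k\cdot n^{-1/3}.$$
On the other hand all degrees are aas at least $np_n/2$, so the total number of paths is at least a constant times $n^{k+1}p_n^k$. Markov's inequality finishes the proof.
\end{proof}

\smallskip\noindent{\it Proof of Theorem \ref{main}:}
Apply Theorem \ref{local} to the arrangement of Lemma \ref{arr} and halve the metric of $Y$. Then (a) follows from Lemma \ref{arr} and (b) from Lemma \ref{paths}.
\hfill$\square$\medskip

\smallskip\noindent{\it Proof of Corollary \ref{cor}:}
Take $\eta={1\over2}$, and let $y$ be the image under $\phi$ of a lift of the base vertex. By (a) each $s\in S$ moves $y$ by at most $\sqrt5$.

If $o$ is a fixed point then $d_Y(o,\phi v)$ depends only on the image of $v$ in $X$. As $X$ has diameter two, this distance is at most $d_Y(o,y)+\sqrt2$ for every $v$. By (b) two of the points $\phi v$ are at distance at least $\sqrt R-{1\over2}$. Hence
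$$d_Y(o,y)\geq{\textstyle{1\over2}}\sqrt R-2,$$
and $R$ is arbitrary.
\hfill$\square$\medskip

\section{questions}
\noindent {\bf Question:} For fixed $\epsilon$ and $p_n$ as in Theorem \ref{main}, does $\pi_1K(n,p_n)$ aas act without a fixed point on some Hadamard space? Is it a CAT(0) group?

If one could let $R$ tend to infinity for a fixed complex, an ultralimit of the spaces $Y$ would answer the first part. The proof does not allow this. It needs sparsity for subcomplexes whose size grows with $R$, and an entire vertex link is not sparse. Corollary \ref{cor} shows only that a fixed point theorem for all Hadamard spaces, if there is one, must have a constant which degenerates with $n$.

\smallskip
\noindent {\bf Question:} Is every finite dimensional linear image of $\pi_1K(n,p_n)$ aas finite in this range?

The arrangement of Lemma \ref{arr} is locally linear, but the argument above gives no global realization of it over any field.

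\end{document}
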